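\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.}}{\hfill$\square$\par\medskip}
\def\m{{\bf m}}
\def\B{{\bf B}}
\def\e{{\bf e}}
\def\A{{\cal A}}
\def\Oc{{\cal O}}
\def\ep{\varepsilon}
\def\Dr{D^{\rm reg}}
\def\Area{{\rm Area}}
\def\Gram{{\rm Gram}}
\def\Tr{\mathop{\rm Tr}}
\def\tr{\mathop{\rm tr}}
\def\detp{{\det}'}

\begin{document}
\title{Twisted Laplacians on polyhedral surfaces and\\ Ray--Singer formula for unitary local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Consider a compact polyhedral surface of any genus and a unitary character of the fundamental group of the complement of its vertices. We compute the $\zeta$-regularized determinant of the twisted Friedrichs Laplacian, numerical constant included, in terms of theta-functions, prime-forms and a Gram determinant of Prym differentials. The conical angles and the monodromies around the vertices are arbitrary. The Kokotov--Korotkin formula is the case of the trivial character and the metric $|w|^2$. For unitary local systems of any rank we prove holomorphic factorization on the strata of Abelian differentials. For a class of such systems on the sphere we express the determinant through the isomonodromic tau-function.

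\tableofcontents

\section{Introduction}

We compute in this paper the determinant of the Laplacian acting on multivalued functions on a polyhedral surface, the functions being allowed to branch at the vertices.

Let us begin with the flat torus ${\mathbb C}/({\mathbb Z}+\sigma{\mathbb Z})$. Here the Kronecker limit formulas give two results \cite{RS}. For the operator $\Delta=-4\partial_z\partial_{\bar z}$ on functions, with the zero eigenvalue omitted, and for the same operator on functions with a nontrivial unitary monodromy $\chi$, one has
\begin{equation}\label{RS}
\detp\Delta=\Area\cdot\Im\sigma\,|\eta(\sigma)|^4,\qquad
\det\Delta_\chi=\left|\frac{\Theta[p,p'](0)}{\eta(\sigma)}\right|^2,
\end{equation}
where the real characteristic $[p,p']$ is determined by $\chi$. Kokotov and Korotkin \cite{KK} extended the first formula to the metrics $|w|^2$, where $w$ is an Abelian differential on a surface of higher genus:
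\begin{equation}\label{KK}
\detp\Delta=C\,\Area\cdot\det\Im\B\;|\tau|^2 .
\end{equation}
Here $\B$ is the period matrix, $\tau$ is the Bergman tau-function, and $C$ is an undetermined constant attached to a connected component of a stratum.

This scalar problem has since been solved completely. Kokotov \cite{Kok} passed to arbitrary polyhedral metrics. Kalvin \cite{Kal1} found the dependence on the conical angles (see also \cite{KorKok}), and recently evaluated the remaining constant in every genus \cite{Kal2}. Less is known about twisted operators. Characters of the closed surface with a smooth metric are covered by the bosonization formulas \cite{ABMNV,Fay,W}. For the character of order two defined by a quadratic differential, the determinant is given, up to a constant, by the Prym tau-function \cite[Section 9]{Kor}. In general, scalar formulas on finite coverings give only products of twisted determinants, and they say nothing about characters of infinite order.

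Let $X$ be a compact Riemann surface of genus $g\ge0$ with a flat conformal metric $\m$ having conical angles $2\pi(b_k+1)$ at the points $P_1,\dots,P_M$. Here $b_k>-1$, and $b_k=0$ is allowed. Let $\chi$ be any unitary character of $\pi_1(X\setminus\{P_k\})$, with monodromy $e^{2\pi i\alpha_k}$, $0\le\alpha_k<1$, around $P_k$. Put $\nu=1$ if $\chi$ is trivial and $\nu=0$ otherwise. Our main result (Theorem \ref{main}) is the formula
\begin{equation}\label{intro}
\detp\Delta_\chi=C\,\Area(X,\m)^{\nu}\,
\det\Big\|\frac i2\int_X\omega_j\wedge\overline{\omega_l}\Big\|\;|\tau_\chi|^2 .
\end{equation}
The forms $\omega_1,\dots,\omega_d$ are a basis of the square integrable holomorphic differentials with monodromy $\bar\chi$. The factor $\tau_\chi$ is the explicit expression in theta-functions and prime-forms given in Definition \ref{deftau}. The constant is
\begin{equation}\label{C}
C=(2\pi)^{\frac{g+1}{3}-d-\nu}\Big(4\pi e^{12\zeta_R'(-1)-\frac12}\Big)^{\frac{g-1}{3}}\prod_{k=1}^M\kappa(\alpha_k,b_k),
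\end{equation}
where, with $a=b+1$,
\begin{equation}\label{kappa}
\log\kappa(\alpha,b)=2\zeta_R'(-1)-\zeta_B'(0;a,1,a+\alpha)-\zeta_B'(0;a,1,1-\alpha)
+\frac b{12}+\frac{\alpha^2+\alpha b+b^2/6}{a}\log2 ,
\end{equation}
$\zeta_R$ is the Riemann zeta-function and $\zeta_B(s;a,1,x)=\sum_{m,n\ge0}(an+m+x)^{-s}$ is the Barnes double zeta-function. Both formulas (\ref{RS}), as well as (\ref{KK}), are special cases of (\ref{intro}).

The main analytic step works in any rank. It shows that the spectral determinant differs from a regularized Quillen norm by a product of the factors $\kappa$ (Theorem \ref{comp}). It follows that the holomorphic factorization in (\ref{KK}) holds for every unitary local system (Theorem \ref{fact}). On the sphere, when the associated vector bundle is a sum of copies of one line bundle, the holomorphic factor is expressed through the Jimbo--Miwa--Ueno tau-function (Theorem \ref{iso}). In these two theorems we do not evaluate the constants.

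\begin{remark}\rm
For $\chi$ of finite order, $(\det\Delta_\chi)^{-1}$ is known in string theory as the quantum part of a correlator of twist fields. Expressions of the shape (\ref{intro}) were obtained by methods of conformal field theory in \cite{DFMS,Kn,ADGN,DVV}; see also \cite{Bel}. Thus the general form of the answer was anticipated in physics. As far as we know, it has not been proved for the spectral determinant, and the constants (\ref{kappa}) are new for $\alpha\ne0$. The idea of smoothing a flat conical metric and then applying bosonization was used for spinor bundles in \cite{KKor}. Regularized Quillen metrics were compared with spectral ones on hyperbolic orbifolds in \cite{FvP}, by means of gluing formulas.
\end{remark}

In Section 2 we regularize the Quillen norm. In Section 3 we define the twisted tau-function and compute the regularized norm for line bundles of degree $g-1$. Section 4 contains the spectral theory, the comparison theorem, the evaluation of $\kappa$ and the proof of (\ref{intro}). Section 5 deals with higher rank.

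\section{Hermitian bundles with conical singularities}

\subsection{Smooth metrics. The anomaly formula}

Let $V$ be a holomorphic vector bundle of rank $n$ over $X$ with a Hermitian metric $h$. Let $\m=e^{2\sigma}|dx|^2$ be a conformal metric, with area form $dA=e^{2\sigma}d^2x$. The curvature forms are
$$\Omega_\m=-2i\partial\bar\partial\sigma,\qquad \Omega_h=i\bar\partial(h^{-1}\partial h).$$
The Laplacian is the operator in $L^2(h\,dA)$ with quadratic form $4\int|\partial_{\bar x}u|_h^2\,d^2x$. In terms of the Chern connection,
\begin{equation}\label{BK}
\Delta=\nabla^*\nabla-\Omega_h/dA .
\end{equation}
We set $\detp\Delta=\exp(-\zeta'(0))$, where $\zeta(s)=\sum_{\lambda_j>0}\lambda_j^{-s}$.

Denote by $K$ the canonical bundle. Choose bases $\{s_j\}$ of $H^0(V)$ and $\{\omega_j\}$ of $H^0(KV^*)$, and put
$$D(V)=\frac{\detp\Delta}{\Gram(s)\,\Gram(\omega)} .$$
The Gram determinants refer to the squared norms $\int|s|_h^2\,dA$ and $\int|\omega/dx|^2_{h^{-1}}d^2x$. Up to normalization, $D(V)^{-1}$ is the squared Quillen norm. For the trivial bundle $\Oc$ we always take $h=1$, $s=1$ and the normalized holomorphic differentials, so that $D(\Oc)=\detp\Delta/(\Area\cdot\det\Im\B)$.

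We use the anomaly formula of \cite{BGS} (for line bundles see also \cite{Fay,W}). If smooth metrics $\m,h$ vary while the bases are fixed, and $\delta f=\frac12h^{-1}\delta h$, then
\begin{equation}\label{anom}
\delta\log D(V)=-\frac1{2\pi}\int_X\tr\Big[\delta f\,(\Omega_\m+2\Omega_h)+\delta\sigma\,\big(\tfrac13\Omega_\m+\Omega_h\big)\Big].
\end{equation}
By Serre duality $D(V)=D(KV^*)$, where $K$ has the metric in which $dx$ has norm $e^{-\sigma}$.

\subsection{Conical data and their regularization}

\begin{definition}
A conical datum consists of $(X,\m,V,h)$ and finitely many marked points, outside which $\m$ and $h$ are smooth. Near each marked point there must be a local parameter $x$, centered at the point, and a holomorphic frame of $V$ in which
\begin{equation}\label{std}
\m=|x|^{2b}|dx|^2,\qquad h={\rm diag}\big(|x|^{2\alpha_1},\dots,|x|^{2\alpha_n}\big),\qquad b>-1,\quad\alpha_j\in{\mathbb R}.
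\end{equation}
This parameter and frame are called distinguished, and the numbers $\alpha_j$ are called weights.
\end{definition}
The curvatures away from the marked points are arbitrary. At the point $P_k$ we write $x_k$, $b_k$, $\alpha_{kj}$.

The basic example is a polyhedral metric together with a unitary representation $\rho$ of $\pi_1(X\setminus\{P_k\})$. The local sections of $V=V_\rho$ are the bounded holomorphic vector-functions with monodromy $\rho$. The distinguished frame consists of the functions $x^{\alpha_j}\xi_j$, where $\xi_j$ are orthonormal eigenvectors of the local monodromy with eigenvalues $e^{2\pi i\alpha_j}$, $0\le\alpha_j<1$. The space $H^0(KV^*)$ consists of the square integrable holomorphic differentials with the dual monodromy. For $s\in H^0(V)$ the function $|s|^2$ is bounded and subharmonic, hence constant, and this forces $s$ to be constant. So $H^0(V)$ is the space of $\rho$-invariant vectors.

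Fix a smooth, rotation invariant, compactly supported probability measure $\mu$ on ${\mathbb C}$. After a dilation we may assume that $\iint\log|x-y|\,d\mu(x)d\mu(y)=0$. Let $\mu_\ep$ be its image under $x\mapsto\ep x$, and let $\ell_\ep(x)=\int\log|x-y|\,d\mu_\ep(y)$. This function is smooth, and $\ell_\ep\ge\log|x|$, with equality outside a disk of radius $O(\ep)$. Moreover,
\begin{equation}\label{ell}
\ell_\ep=\log\max(|x|,\ep)+O(1),\qquad 2x\partial_x\ell_\ep=\mu_\ep\{|y|\le|x|\},\qquad\int\ell_\ep\,d\mu_\ep=\log\ep .
\end{equation}
Replace $|x|$ by $e^{\ell_\ep}$ in (\ref{std}). This gives smooth metrics $\m_\ep$, $h_\ep$, whose curvature forms near the marked point are $-2\pi b\mu_\ep$ and $-2\pi\,{\rm diag}(\alpha_j)\mu_\ep$. Denote the corresponding objects by $\Delta_\ep$ and $D_\ep(V)$, and put
$$\gamma(\alpha,b)=\alpha^2+\alpha b+b^2/6 .$$

\begin{lemma}\label{reg}
For small $\ep$ the number $\Dr(V)=\ep^{-\sum_{k,j}\gamma(\alpha_{kj},b_k)}D_\ep(V)$ does not depend on $\ep$. Moreover, $\Dr(V)=\Dr(KV^*)$.
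\end{lemma}
\begin{proof}
When $\ep$ varies, each weight contributes $2\gamma(\alpha,b)\int\delta\ell_\ep\,d\mu_\ep$ to (\ref{anom}). The logarithmic kernel is symmetric, so $2\int\delta\ell_\ep\,d\mu_\ep=\delta\int\ell_\ep\,d\mu_\ep=\delta\log\ep$. Duality commutes with smoothing and replaces $\alpha$ by $-b-\alpha$, which does not change $\gamma$.
\end{proof}

\section{Twisted tau-function}

\subsection{Definition}

Fix a canonical basis of cycles and a fundamental polygon. Let $\A$ be the Abel map and $E(P,Q)$ the prime-form \cite{Fay}. Let ${\bf K}$ be the vector of Riemann constants, so that $\Theta(\A(L)+{\bf K})=0$ when $L$ is an effective divisor of degree $g-1$. For $p,p'\in{\mathbb R}^g$ put
$$\Theta[p,p'](z)=\sum_{n\in{\mathbb Z}^g}\exp\big(\pi i\langle n+p,\B(n+p)\rangle+2\pi i\langle n+p,z+p'\rangle\big).$$
For $g=0$ we set $\Theta=1$ and $E(z,z')=(z-z')/\sqrt{dz\,dz'}$.

Let $\m$, $\chi$ and $\nu$ be as in the Introduction, and let $V=V_\chi$. Integrating the smoothed curvatures gives $\deg V=-\sum\alpha_k$ and $\sum b_k=2g-2$. By the Riemann--Roch theorem
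$$d=\dim H^0(KV^*)=g-1+\nu+\sum_k\alpha_k .$$
Choose points $Q_1,\dots,Q_d$, different from the $P_k$, with $\det\|\omega_j(Q_l)\|\neq0$. If $\chi$ is trivial, choose one more point $Q_0$. List all the points $P_k,Q_l$ as $Z_1,Z_2,\dots$ and give them the charges
$$q(P_k)=\alpha_k+b_k/2,\qquad q(Q_1)=\dots=q(Q_d)=-1,\qquad q(Q_0)=1 .$$
The charges $q_i=q(Z_i)$ add up to zero. Define real vectors $p,p'$ by
$$\B p+p'=\A(V)+{\bf K}+\sum_kq(P_k)\A(P_k),$$
where $\A(V)$ is the Abel image of the divisor of any meromorphic section of $V$.

\begin{definition}\label{deftau}
The twisted tau-function is $\tau_\chi=T_\chi\,T_1^{-1/3}$, where
\begin{equation}\label{T}
T_\chi=\frac{\Theta[p,p']\big(-\sum_iq_i\A(Z_i)\big)}{\det\|\omega_j(Q_l)\|_{j,l=1}^d}\;\prod_{i<j}E(Z_i,Z_j)^{q_iq_j},
\end{equation}
and $T_1$ is this expression for the trivial character and the normalized differentials. Prime-forms and differentials are evaluated in the distinguished parameters. At $Q_l$ this means that $\m=|dx|^2$.
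\end{definition}
Only $|T_\chi|$ will be used, so the branches of the real powers do not matter. Proposition \ref{regT} will show that $|T_\chi|$ is independent of the points $Q_l$.

\subsection{Line bundles of degree $g-1$}

Write $\|y\|^2=\langle y,(\Im\B)^{-1}y\rangle$. For a line bundle $L$ of degree $g-1$ put $\|\Theta\|^2(L)=e^{-2\pi\|\Im u\|^2}|\Theta(u)|^2$, where $u=\A(L)+{\bf K}$.

We need the bosonization formula with its exact constant. Let $\m$ be smooth, let $S$ be a square root of $K$ with the induced metric, and let $N$ be a line bundle of degree zero with a smooth flat metric. If $H^0(SN)=0$, then
\begin{equation}\label{bos}
D(SN)\,D(\Oc)^{1/2}=\beta_g\,\|\Theta\|^2(SN),\qquad\beta_g=\Big(4\pi e^{12\zeta_R'(-1)-\frac12}\Big)^{\frac{g-1}2}.
\end{equation}
For $g\ge1$ and the Arakelov metric this is formula (1.3) and Corollary 1.4 of \cite{W}. The constant appears there as $(2\pi)^{g+1}e^{c_g/4}$, with $c_g=-8\log2\pi+(g-1)(24\zeta_R'(-1)-1-2\log\pi)$. For the unit sphere (\ref{bos}) follows from the classical values $D(S)=e^{-4\zeta_R'(-1)}$ and $D(\Oc)=e^{1/2-4\zeta_R'(-1)}/4\pi$. By (\ref{anom}) the left-hand side does not depend on $\m$.

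\begin{proposition}\label{gm1}
Consider a conical datum with a line bundle $L$ such that $\deg L=g-1$ and $H^0(L)=0$. Suppose that $\m$ and $h$ are flat outside the marked points $Z_i$. Put $q_i=\alpha_i+b_i/2$ and $z=-\sum q_i\A(Z_i)$, and define real $p,p'$ by $\A(L)+{\bf K}=z+\B p+p'$. Then
$$\Dr(L)\,\Dr(\Oc)^{1/2}=\beta_g\,|\Theta[p,p'](z)|^2\prod_{i<j}|E(Z_i,Z_j)|^{2q_iq_j}.$$
\end{proposition}
\begin{proof}
Write $L=SN$. The metric induced on $N$ is $e^{2\phi}h_0$, where $h_0$ is smooth and flat, and $\phi$ is harmonic except for singularities $q_i\log|x_i|$. The expression
$$F(P,Q)=|E(P,Q)|\exp\big(-\pi\|\Im(\A(P)-\A(Q))\|^2\big)$$
is single-valued. Since $\sum q_i=0$, the sum $\sum q_i\log F(\cdot,Z_i)$ is a harmonic function with the same singularities as $\phi$. After rescaling $h_0$ it equals $\phi$.

Smoothing replaces $\phi$ by $\phi_\ep=\phi+q_i(\ell_\ep-\log|x_i|)$ near $Z_i$. Keep $\m_\ep$ fixed and give $N$ the metrics $e^{2t\phi_\ep}h_0$, $0\le t\le1$. Along this path $\Omega_\m+2\Omega_h$ equals $-4\pi tq_i\mu_\ep$ near $Z_i$ and vanishes elsewhere. By (\ref{anom}), (\ref{ell}) and the mean value property, the increment of $\log D(SN)$ is
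$$\sum_iq_i\int\phi_\ep\,d\mu_\ep(x_i)=\sum_iq_i^2\log\ep+2\sum_{i<j}q_iq_j\log F(Z_i,Z_j).$$
Apply (\ref{bos}) at $t=0$ and note that $q_i^2=\gamma(\alpha_i,b_i)+\frac12\gamma(0,b_i)$. We get
$$\Dr(L)\,\Dr(\Oc)^{1/2}=\beta_g\|\Theta\|^2(L)\prod_{i<j}F(Z_i,Z_j)^{2q_iq_j}.$$
As $\sum q_i=0$, the exponential factors in the product combine to $e^{2\pi\|\Im z\|^2}$. Finally, $\|\Theta\|^2(L)=e^{-2\pi\|\Im z\|^2}|\Theta[p,p'](z)|^2$.
\end{proof}

\section{Determinants of twisted Laplacians}

\subsection{Heat kernel and spectrum}

Consider a conical datum with nonnegative weights. Let $\Delta=\Delta_0$ be the Friedrichs extension from the smooth sections that vanish near the marked points. By (\ref{BK}), every $u$ in its form domain has $\nabla u\in L^2$. Conversely, a bounded section with $\nabla u\in L^2$ lies in the form domain. To see this, multiply it by logarithmic cut-off functions, whose Dirichlet integrals tend to zero.

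In the distinguished frame, a Laurent monomial $x^m\e_j$ has square integrable covariant derivative exactly when $m+\alpha_j\ge0$. Hence $\ker\Delta$ consists of the holomorphic sections of bounded norm. If all the weights are less than $1$, then $\ker\Delta=H^0(V)$.

Let $H_\ep(t,P)$ be the fiber trace of the kernel of $e^{-t\Delta_\ep}$ at $(P,P)$.

\begin{lemma}\label{heat}
Uniformly in $0<t\le1$ and in small $\ep\ge0$, one has $0\le H_\ep(t,P)\le C/t$. Suppose that the ball of radius $r$ about $P$ is isometric, together with its Hermitian holomorphic bundle, to the ball about a point $P'$ of another such datum, smoothed with a parameter $\ep'\ge0$. Then, with the same uniformity,
\begin{equation}\label{loc}
|H_\ep(t,P)-H'_{\ep'}(t,P')|\le Ct^{-1}e^{-cr^2/t}.
\end{equation}
The estimates also hold on the infinite cone (\ref{std}). For flat bundles they remain valid when $\m$ is multiplied by a factor bounded above and below.
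\end{lemma}
\begin{proof}
In geodesic polar coordinates at a marked point, $\m_\ep=dr^2+J(r)^2d\theta^2$ with $J'=1+2b\,x\partial_x\ell_\ep$. By (\ref{ell}), $J(r)/r$ lies between $1$ and $b+1$. So the surfaces $(X,\m_\ep)$ are uniformly bi-Lipschitz to one smooth surface. Points have zero capacity. Therefore the scalar heat kernels satisfy a uniform Gaussian bound $p(t,P,Q)\le Ct^{-1}e^{-c\,{\rm dist}(P,Q)^2/t}$ for $t\le1$ \cite{SC}.

The potential in (\ref{BK}) is nonnegative in the smoothing disks, because the weights are nonnegative. Elsewhere it is bounded. We apply the covariant Feynman--Kac formula, which holds for Friedrichs extensions on arbitrary Riemannian manifolds \cite{Gu}. It represents $H_\ep(t,P)$ as an integral over the Brownian loops of duration $t$ based at $P$. The measure has total mass $p(t,P,P)$. The integrand is bounded by $ne^{Ct}$ and depends only on the data along the loop. This gives the first estimate.

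The loops that stay in the ball contribute equally to both terms of (\ref{loc}). By the strong Markov property, the other loops have mass at most $\sup\{p(s,Q,P):s\le t,\ {\rm dist}(P,Q)=r\}$. This gives (\ref{loc}) for $r^2\ge t$. For $r^2<t$ it follows from the first estimate. The same argument covers the last two cases.
\end{proof}

Thus $\Tr e^{-t\Delta_\ep}\le C/t$, the spectra are discrete, and $\lambda_j(\ep)\ge cj-C$ uniformly in $\ep$.

On the infinite cone, scaling gives $H(t,P)=t^{-1}k(r/\sqrt t)$, where $r$ is the distance to the vertex. Comparison with the plane by (\ref{loc}) shows that $k(s)-n/4\pi=O(e^{-cs^2})$. Now use (\ref{loc}) to compare $X$ with cones near the marked points, and with a smooth datum elsewhere. We obtain
$$\Tr e^{-t\Delta}=\frac{n\,\Area}{4\pi t}+{\rm const}+O(t).$$
So $\zeta(s)$ is regular at $s=0$, and $\detp\Delta$ is defined. If the weights lie in $[0,1)$, the Gram determinants are finite and $D(V)$ is defined as well.

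\begin{lemma}\label{conv}
For every $j$, $\lambda_j(\ep)\to\lambda_j(0)$ as $\ep\to0$.
\end{lemma}
\begin{proof}
A section vanishing near the marked points has the same norm and energy for all small $\ep\ge0$. The min-max principle gives $\limsup\lambda_j(\ep)\le\lambda_j(0)$.

Let $u_1^\ep,\dots,u_j^\ep$ be the first $j$ orthonormal eigensections of $\Delta_\ep$. They are uniformly bounded, since $|u_i^\ep(P)|^2\le e^{\lambda_i(\ep)}H_\ep(1,P)$. The norms $\|\nabla u_i^\ep\|$ are bounded, since the potential in (\ref{BK}) is uniformly bounded below. By elliptic regularity, every sequence $\ep\to0$ has a subsequence along which the $\lambda_i(\ep)$ converge and the $u_i^\ep$ converge smoothly away from the marked points. Small disks about these points have uniformly small area, so the limits $u_i$ are orthonormal. They are bounded, and $\nabla u_i\in L^2$ by Fatou's lemma. Hence they lie in the form domain and are eigensections of $\Delta$. This gives $\lambda_j(0)\le\liminf\lambda_j(\ep)$.
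\end{proof}

\subsection{Comparison of the spectral and the regularized determinants}

For $0\le\alpha\le1$ and $b>-1$ fix a model datum ${\cal M}_{\alpha,b}$ on the sphere, with bundle $\Oc(-2)$ and one marked point of type $(\alpha,b)$. We take $\m$ independent of $\alpha$, and $\log h$ affine in $\alpha$. All the Laplacians $\Delta_\ep$, $\ep\ge0$, of a model are invertible, even for $\alpha=1$. For any datum with nonnegative weights put
$$\Lambda(\ep)=\log\detp\Delta-\log\detp\Delta_\ep ,$$
and denote this function for the model by $\Lambda_{\alpha,b}$.

\begin{proposition}\label{local}
Suppose that the weights lie in $[0,1]$ and that $\ker\Delta=H^0(V)$. Then
$$\Lambda(\ep)-\sum_{k,j}\Lambda_{\alpha_{kj},b_k}(\ep)\to0\quad\text{as }\ep\to0 .$$
\end{proposition}
\begin{proof}
Let $W_\ep(t)$ be $\Tr e^{-t\Delta_\ep}-\Tr e^{-t\Delta}$ minus the sum of the same differences for the models ${\cal M}_{\alpha_{kj},b_k}$. Write each trace as an integral of $H$. Split it into the integral over fixed small disks about the marked points and the integral over the rest of the surface.

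Outside the disks we compare, on each surface, the smoothed kernel with the unsmoothed one. In the $k$-th disk we compare the kernel of $V$ with that of $\bigoplus_j{\cal M}_{\alpha_{kj},b_k}$, once for the smoothed data and once for the unsmoothed data. In each comparison (\ref{loc}) applies with a radius independent of $\ep$. Hence $|W_\ep(t)|\le Ce^{-c/t}$ for $t\le1$.

The zero modes cancel in $W_\ep$. Since $\dim\ker\Delta_\ep=\dim\ker\Delta$, Lemma \ref{conv} keeps the positive eigenvalues away from zero. Hence $|W_\ep(t)|\le Ce^{-ct}$ for $t\ge1$.

The corresponding combination of zeta-functions is $\Gamma(s)^{-1}\int_0^\infty t^{s-1}W_\ep(t)\,dt$. So the expression in the proposition equals $\int_0^\infty W_\ep(t)\,dt/t$. For each $t$ we have $W_\ep(t)\to0$, by Lemma \ref{conv} and the bound $\lambda_j(\ep)\ge cj-C$. Dominated convergence completes the proof.
\end{proof}

\begin{theorem}\label{comp}
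There is a positive function $\kappa(\alpha,b)$ such that every conical datum with weights in $[0,1)$ satisfies
$$D(V)=\Dr(V)\prod_{k,j}\kappa(\alpha_{kj},b_k).$$
\end{theorem}
\begin{proof}
The Gram matrices of the smoothed datum converge to the unsmoothed ones. For $H^0(V)$ this holds because the sections are uniformly bounded. For $H^0(KV^*)$ it holds because $e^{-2\alpha\ell_\ep}\le|x|^{-2\alpha}$, and the last function is integrable. By Lemma \ref{reg},
$$\Lambda(\ep)=\log\frac{D(V)}{\Dr(V)}-\sum_{k,j}\gamma(\alpha_{kj},b_k)\log\ep+o(1).$$
Define $\kappa(\alpha,b)$ as the ratio $D/\Dr$ for ${\cal M}_{\alpha,b}$ and apply Proposition \ref{local}.
\end{proof}

In Section \ref{evalk} we show that this function is given by (\ref{kappa}). For now we note that it is measurable in $\alpha$. Indeed, the eigenvalues of the model are upper semicontinuous in $\alpha$ by the min-max principle, while $\Dr$ and the Gram determinant are continuous.

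\subsection{Adding a point to the divisor}

The next lemma is a conical version of the insertion theorem (see \cite[Theorem 1.2]{W} and the references there). We obtain it from the borderline weight $\alpha=1$.

Consider a conical datum with a line bundle $L$ and arbitrary real weights. Let $P$ be a marked point of type $(\alpha,b)$, with parameter $x$ and frame $\e$. The bundle $L'=L(-P)$, with the same metric, has the frame $x\e$ and the weight $\alpha+1$ at $P$.

\begin{lemma}\label{ins}
There is an absolute constant $c_*>0$ with the following properties.

{\rm(a)} Let $H^0(L')=H^0(L)$, and let the basis of $H^0(KL'^*)$ be that of $H^0(KL^*)$ together with $\omega=(r+O(x))\,x^{-1}dx\otimes\e^*$. Then $\Dr(L)=c_*|r|^2\Dr(L')$.

{\rm(b)} Let $H^0(KL'^*)=H^0(KL^*)$, and let the basis of $H^0(L)$ be that of $H^0(L')$ together with $s=(r+O(x))\,\e$. Then $\Dr(L')=c_*|r|^2\Dr(L)$.

In both cases the spaces which coincide are given the same basis.
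\end{lemma}
\begin{proof}
By the duality in Lemma \ref{reg}, (b) is (a) for the pair $KL^*\subset KL'^*$. We prove (a).

Fix $x$, $\e$ and a small $\ep$. Take any smooth metrics on $X$ and $L$, and write $\m=e^{2\sigma}|dx|^2$, $|\e|^2=e^{2f}$ near $P$. Give $L'$ the smooth metric obtained from that of $L$ by multiplying by $e^{2\ell_\ep}/|x|^2$ near $P$. The curvature of $L$ minus that of $L'$ is $2\pi\mu_\ep$. By (\ref{anom}), the number
$$\ep\,\exp\Big(\int(2f+\sigma)\,d\mu_\ep\Big)\,\frac{D(L)}{D(L')}$$
does not depend on the two smooth metrics. For the smoothing of our datum it equals $\Dr(L)/\Dr(L')$, because $\gamma(\alpha+1,b)-\gamma(\alpha,b)=1+2\alpha+b$. We may therefore assume that $\m$ and the metric of $L$ are smooth everywhere, and that $f=\sigma=0$ near $P$.

Now $L'$ has a single marked point, of type $(1,0)$. Its Friedrichs Laplacian is the smooth Laplacian of $L$, and its kernel is $H^0(L)=H^0(L')$. For the smoothed metric of $L'$, (\ref{ell}) gives $\|\omega\|^2=2\pi|r|^2\log(1/\ep)+O(1)$. All the other entries of the Gram matrices converge. Hence, for the datum $L'$,
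$$\Lambda(\ep)=\log\frac{D(L)}{|r|^2\Dr(L')}-\log\big(2\pi\ep\log(1/\ep)\big)+o(1).$$
The same formula holds for ${\cal M}_{1,0}$, where $L=\Oc(-1)$. By Proposition \ref{local} the first term has the same value in both cases. This value is $\log c_*$.
\end{proof}

\begin{proposition}\label{regT}
One has $c_*=2\pi$. For any polyhedral metric and any unitary character,
\begin{equation}\label{DT}
(2\pi)^{d+\nu}\,\Dr(V_\chi)\,\Dr(\Oc)^{1/2}=\beta_g\,|T_\chi|^2 .
\end{equation}
\end{proposition}
\begin{proof}
Both $\Dr(V_\chi)$ and $|T_\chi|^2$ change by the same factor under a change of the basis $\omega_j$. So assume that $\omega_j(Q_l)=\delta_{jl}$. Mark the points $Q_l$, with $\alpha=b=0$, and put $V_l=V_\chi(Q_1+\dots+Q_l)$. The space $H^0(KV_l^*)$ has the basis $\omega_{l+1},\dots,\omega_d$, and $H^0(V_l)=H^0(V_\chi)$ by the Riemann--Roch theorem. Lemma \ref{ins}(a) gives $\Dr(V_d)=c_*^d\Dr(V_\chi)$.

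If $\chi\ne1$, put $L=V_d$. If $\chi=1$, put $L=V_d(-Q_0)$ and apply Lemma \ref{ins}(b) with $s=1$. In both cases $\deg L=g-1$, $H^0(L)=0$ and $\Dr(L)=c_*^{d+\nu}\Dr(V_\chi)$. The bundle $L$ has weight $-1$ at $Q_1,\dots,Q_d$ and weight $1$ at $Q_0$. So the charges and the characteristic in Proposition \ref{gm1} are those of (\ref{T}). This proves (\ref{DT}) with $c_*$ in place of $2\pi$.

Now take the flat torus with $\m=|dz|^2$ and $\chi=1$. The characteristic is odd, and $|T_1|=|\Theta[\frac12,\frac12]'(0)|=2\pi|\eta|^3$. By (\ref{RS}), $\Dr(\Oc)=|\eta|^4$. Therefore $c_*^2=4\pi^2$.
\end{proof}

Let us write out the case of genus zero. Here $\m=\prod|z-z_k|^{2b_k}|dz|^2$ with $\sum b_k=-2$. Put $z_{kl}=z_k-z_l$ and $c_k=|dx_k/dz|(z_k)$, so that
\begin{equation}\label{ck}
c_k^{\,b_k+1}=\prod_{l\ne k}|z_{kl}|^{b_l}.
\end{equation}

\begin{corollary}\label{sphere}
Let $g=0$ and $\chi\ne1$, so that $d=\sum\alpha_k-1$. Take the basis $\omega_j=z^{j-1}\prod(z-z_k)^{-\alpha_k}dz$, $1\le j\le d$. Then
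\begin{equation}\label{g0}
\frac{\det\Delta_\chi}{D(\Oc)}=(2\pi)^{1-d}\,\Gram(\omega)\prod_{k<l}|z_{kl}|^{2\alpha_k\alpha_l}\prod_kc_k^{\alpha_k(1-\alpha_k)}\frac{\kappa(\alpha_k,b_k)}{\kappa(0,b_k)} .
\end{equation}
\end{corollary}
\begin{proof}
Since $\sum q_i=0$, the passage from $z$ to the distinguished parameter at $Z_i$ multiplies $\prod|E|^{2q_iq_j}$ by $|dx_i/dz|^{-q_i^2}$. At a point $Q$ one has $|dx/dz|=\prod_k|z(Q)-z_k|^{b_k}$. The determinant in (\ref{T}) reduces to a Vandermonde determinant, and all the factors containing the points $Q_l$ cancel. Thus, for every character including the trivial one,
$$|T_\chi|^2=\prod_{k<l}|z_{kl}|^{2q_kq_l}\prod_kc_k^{-q_k^2},\qquad q_k=\alpha_k+b_k/2 .$$
By (\ref{ck}), $|T_\chi/T_1|^2=\prod|z_{kl}|^{2\alpha_k\alpha_l}\prod c_k^{\alpha_k(1-\alpha_k)}$. It remains to use (\ref{DT}) and Theorem \ref{comp}.
\end{proof}

\subsection{Evaluation of the local factor}\label{evalk}

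Fix $b$, put $a=b+1$, and abbreviate $\kappa(\alpha)=\kappa(\alpha,b)$, $G(x)=\zeta_B'(0;a,1,x)$. We find first the ratio of $\kappa(\alpha)$ and $\kappa(1-\alpha)$, and then their product.

\begin{lemma}\label{ratio}
For $0<\alpha<1$ one has $\kappa(\alpha)/\kappa(1-\alpha)=2^{2\alpha-1}\,\Gamma(\alpha)/\Gamma(1-\alpha)$.
\end{lemma}
\begin{proof}
Take a polyhedral metric on the sphere with $b_1=b_2=b_3=b$, adding vertices to make $\sum b_k=-2$. Let $\chi$ have positive weights with $\alpha_1+\alpha_2+\alpha_3=1$, and weight zero at the other vertices. Then $d=0$. The character $\bar\chi$ has weights $1-\alpha_k$ at the three points, and for it $d=1$. Its Gram determinant is the complex beta integral
\begin{equation}\label{beta}
\int_{\mathbb C}\prod_{k=1}^3|z-z_k|^{2\alpha_k-2}\,d^2z=\pi\prod_{k=1}^3\frac{\Gamma(\alpha_k)}{\Gamma(1-\alpha_k)}\prod_{k<l\le3}|z_{kl}|^{2\alpha_k+2\alpha_l-2}.
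\end{equation}
Complex conjugation shows that $\det\Delta_\chi=\det\Delta_{\bar\chi}$. Put
$$R(\alpha)=\frac{\kappa(\alpha)\,\Gamma(1-\alpha)}{\kappa(1-\alpha)\,\Gamma(\alpha)} .$$
Comparing (\ref{g0}) for $\chi$ and $\bar\chi$, we find $2R(\alpha_1)R(\alpha_2)R(\alpha_3)=1$. Since $R(\alpha)R(1-\alpha)=1$, this reads $2R(\alpha_1)R(\alpha_2)=R(\alpha_1+\alpha_2)$. So $\log(2R)$ is additive and measurable on $(0,1)$, hence linear. From $R(1/2)=1$ we get $2R(\alpha)=4^\alpha$.
\end{proof}

\begin{lemma}\label{prod}
For $0<\alpha<1$ one has
$$\log\frac{\kappa(\alpha)\kappa(1-\alpha)}{\kappa(0)^2}=4G(1)-\sum_{x=\alpha,\,1-\alpha}\big(G(x)+G(x+a)\big)+\log(2a)-\frac{2\alpha(1-\alpha)}a\log2 .$$
\end{lemma}
\begin{proof}
We use the spindle $\m^{\rm sp}=4a^2|u|^{2b}(1+|u|^{2a})^{-2}|du|^2$, which has curvature $1$ and area $4\pi a$. (Its scalar determinant was found in \cite{SZ}.) Let $\chi$ have weights $\alpha$ at $0$ and $1-\alpha$ at $\infty$. Choose a smooth function $\phi$ on ${\mathbb C}^*$, invariant under $u\mapsto1/u$ and equal to $-\log(1+|u|^{2a})$ near $0$. The metric $\m=e^{-2\phi}\m^{\rm sp}$ has the form (\ref{std}) in the parameters $c_0u$ and $c_0/u$, where $c_0=(2a)^{1/a}$. We compute in two ways the ratio
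$${\cal R}=\frac{D(V_\chi)}{D(\Oc)}=\frac{\Area\cdot\det\Delta_\chi}{\detp\Delta},$$
where $\Delta$ is the scalar Laplacian.

1) {\it The value for $\m$.} For $0\le t<1$ let $L_t$ be the bundle $\Oc(-\infty)$ with the metric $|1|^2=|u|^{2t}$. Then $L_\alpha=V_\chi$. Lemma \ref{ins}(b) gives $\Dr(L_0)=2\pi\Dr(\Oc)$. After smoothing, $\partial_tf$ equals $\ell_\ep-\log c_0$ near $0$ and is odd under $u\mapsto1/u$. So it integrates to zero against $\Omega_{\m_\ep}$, and (\ref{anom}) gives $\partial_t\log D_\ep(L_t)=(4t-2)\log(\ep/c_0)$. Integrating in $t$ and using Theorem \ref{comp}, we obtain
\begin{equation}\label{R1}
{\cal R}=2\pi\,(2a)^{2\alpha(1-\alpha)/a}\,\frac{\kappa(\alpha)\kappa(1-\alpha)}{\kappa(0)^2}.
\end{equation}

2) {\it The ratio is the same for all the metrics $e^{2\eta\phi}\m$, $0\le\eta\le1$.} The quadratic forms do not depend on $\eta$. Hence $\partial_\eta\lambda_j=-2\lambda_j(\phi u_j,u_j)$, and $\partial_\eta\zeta(s)=2s\sum_{\lambda_j>0}\lambda_j^{-s}(\phi u_j,u_j)$ for $\Re s>1$. Put $U(t)=\Tr(\phi e^{-t\Delta_\chi})-\Tr(\phi e^{-t\Delta})$.

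Let $r$ be the distance from a point to the nearest vertex. On a ball of radius $cr$ about this point the flat bundle is trivial. Also $\phi=O(r^2)$. By (\ref{loc}),
$$|U(t)|\le\frac Ct\int_0^\infty r^3e^{-cr^2/t}\,dr=O(t)\qquad(t\le1).$$
As $t\to\infty$, $U(t)$ tends exponentially to $U_\infty=-\Area^{-1}\int\phi\,dA$. Both estimates are uniform in $\eta$. By analytic continuation,
$$\partial_\eta(\zeta_{\Delta_\chi}-\zeta_\Delta)(s)=\frac{2s}{\Gamma(s)}\int_0^\infty t^{s-1}(U(t)-U_\infty)\,dt=-2U_\infty s+O(s^2).$$
Thus $\partial_\eta\log(\det\Delta_\chi/\detp\Delta)=2U_\infty=-\partial_\eta\log\Area$, as claimed.

3) {\it The value for the spindle.} In the coordinates $\m^{\rm sp}=d\theta^2+a^2\sin^2\theta\,d\varphi^2$, the Gegenbauer polynomials give a complete system of bounded eigenfunctions
$$e^{i(m+\alpha)\varphi}(\sin\theta)^{v}\,C_n^{v+1/2}(\cos\theta),\qquad v=|m+\alpha|/a,\quad m\in{\mathbb Z},\ n\ge0,$$
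with eigenvalues $(v+n)(v+n+1)$. The same holds for $\alpha=0$. Put
$$\xi_x(s)=\sum_{m,n\ge0}\big(y(y+1)\big)^{-s},\qquad y=(an+m+x)/a .$$
Then $\zeta_{\Delta_\chi}=\xi_\alpha+\xi_{1-\alpha}$ and $\zeta_\Delta=2\xi_1+\sum_{n\ge1}(n(n+1))^{-s}$. We use the identity
$$2\big(y(y+1)\big)^{-s}=y^{-2s}+(y+1)^{-2s}-\big(y^{-s}-(y+1)^{-s}\big)^2 .$$
The last square is $s^2y^{-2s-2}(1+O(1/y))$, and $\zeta_B$ has residue $1/a$ at $s=2$. So the sum of these squares is $as/2+O(s^2)$. Together with the standard value
$$\zeta_B(0;a,1,x)=\frac{x^2-(a+1)x}{2a}+\frac{a^2+3a+1}{12a}$$
this yields
$$\xi_x'(0)=G(x)+G(x+a)+\Big(\frac{a^2+1}{6a}-\frac{x(1-x)}a\Big)\log a-\frac a4 .$$
By the same identity, the derivative of $\sum(n(n+1))^{-s}$ at zero is $-\log2\pi$. The difference $\zeta_B(s;a,1,x)-\zeta_B(s;a,1,x+a)$ is the Hurwitz zeta-function, so Lerch's formula gives
\begin{equation}\label{lerch}
G(x)-G(x+a)=\log\Gamma(x)-\tfrac12\log2\pi .
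\end{equation}
Using (\ref{lerch}) at $x=1$, we arrive at
$$\log{\cal R}=\log(4\pi a)+4G(1)-\sum_{x=\alpha,\,1-\alpha}\big(G(x)+G(x+a)\big)+\frac{2\alpha(1-\alpha)}a\log a .$$
Comparison with (\ref{R1}) proves the lemma.
\end{proof}

\begin{proposition}\label{value}
The function $\kappa$ of Theorem \ref{comp} is given by (\ref{kappa}).
\end{proposition}
\begin{proof}
For $\alpha=0$ we use Kalvin's formula \cite[Theorem 1.1]{Kal1}. Let $\m=e^{2\varphi}\m'$ have one conical point, near which $\m=|x|^{2b}|dx|^2$. Let $\m'$ be smooth, with $\m'=e^{2\psi}|dx|^2$ near this point. The formula states that
$$\log\frac{D(\Oc;\m)}{D(\Oc;\m')}=-\frac1{12\pi}\int\varphi\,(\Omega_\m+\Omega_{\m'})-\frac b6\psi(0)-C(b),$$
$$C(b)=2G(1)-2\zeta_R'(-1)-\frac{b^2}{6a}\log2-\frac b{12}+\frac12\log a,$$
where the integral is over the smooth part of the surface. Take $\m'=\m_\ep$, so that $\varphi=b(\log|x|-\ell_\ep)$ and $\psi=b\ell_\ep$. Since $\int\log|x|\,d\mu_\ep=\ell_\ep(0)$, the right-hand side equals $-\frac{b^2}6\log\ep-C(b)$. Hence $\log\kappa(0)=-C(b)$. The identity $\zeta_B(s;a,1,1)-\zeta_B(s;a,1,a)=(1-a^{-s})\zeta_R(s)$ gives $G(a)=G(1)+\frac12\log a$. This proves (\ref{kappa}) for $\alpha=0$.

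For $\alpha>0$, combine Lemmas \ref{ratio} and \ref{prod} and eliminate the gamma-functions by (\ref{lerch}). The result is
$$\log\frac{\kappa(\alpha)}{\kappa(0)}=2G(1)+\frac12\log a-G(a+\alpha)-G(1-\alpha)+\frac{\alpha(\alpha+b)}a\log2 .$$
Adding $-C(b)$ gives (\ref{kappa}).
\end{proof}

\subsection{Explicit formula for $\detp\Delta_\chi$}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a compact connected Riemann surface of genus $g\ge0$, and let $\m$ be a flat conformal metric with conical angles $2\pi(b_k+1)$ at $P_1,\dots,P_M$. Let $\chi$ be a unitary character of $\pi_1(X\setminus\{P_k\})$ with weights $\alpha_k\in[0,1)$. Put $\nu=1$ for $\chi=1$ and $\nu=0$ otherwise. Let $\omega_1,\dots,\omega_d$ be a basis of the square integrable holomorphic differentials with monodromy $\bar\chi$ (the normalized basis if $\chi=1$). Then the Friedrichs Laplacian satisfies
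$$\detp\Delta_\chi=C\,\Area(X,\m)^\nu\,\Gram(\omega)\,|\tau_\chi|^2,$$
where $\tau_\chi$ is given by Definition \ref{deftau} and $C$ by (\ref{C}), (\ref{kappa}).
\end{theorem}
\begin{proof}
For $\chi=1$, formula (\ref{DT}) reads $\Dr(\Oc)^{3/2}=(2\pi)^{-g-1}\beta_g|T_1|^2$. Substituting this into (\ref{DT}) for general $\chi$, we get
$$\Dr(V_\chi)=(2\pi)^{\frac{g+1}3-d-\nu}\beta_g^{2/3}\,|T_\chi|^2|T_1|^{-2/3}.$$
Now apply Theorem \ref{comp} and Proposition \ref{value}.
\end{proof}

\begin{remark}\rm
For $\m=|w|^2$ and $\chi=1$ the theorem has the form (\ref{KK}), with $\tau_1=T_1^{2/3}$ and with a constant that depends only on the multiplicities of the zeros of $w$. So $|\tau_1|$ is a locally constant multiple of the modulus of the Bergman tau-function. For a smooth torus and $\chi\ne1$ we have $d=0$, $C=(2\pi)^{2/3}$ and $|T_1|=2\pi|\eta|^3$. This gives the second formula of (\ref{RS}).
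\end{remark}

\begin{remark}\rm
The constant can be tested on the quotient of the hexagonal torus by ${\mathbb Z}_3$. This is a sphere with three vertices, $b_k=-2/3$. Take $\alpha_k=1/3$. The group acts freely on the nonzero vectors of the dual lattice, so $\det\Delta_\chi=\detp\Delta$, and the left-hand side of (\ref{g0}) is the area. By (\ref{kappa}) and (\ref{lerch}), $\kappa(\frac13,-\frac23)/\kappa(0,-\frac23)=2^{-1/3}\Gamma(\frac13)/\Gamma(\frac23)$. The right-hand side of (\ref{g0}) is therefore $\pi\big(\Gamma(\frac13)/\Gamma(\frac23)\big)^3\prod_{k<l}|z_{kl}|^{-2/3}$. By (\ref{beta}) this is indeed the area.
\end{remark}

\section{Local systems of higher rank}

\subsection{Holomorphic factorization on spaces of Abelian differentials}

Let ${\cal U}$ be a small coordinate ball in a stratum of pairs $(X,w)$, and let ${\cal X}\to{\cal U}$ be the universal family. The fundamental groups of the complements of the zeros of $w$ are identified over ${\cal U}$. Fix a unitary representation $\rho$ of this group, and let $\nu$ be the dimension of its space of invariant vectors.

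\begin{theorem}\label{fact}
The spaces $H^0(KV_\rho^*)$ form a holomorphic vector bundle over ${\cal U}$. For any holomorphic frame $\omega$ of this bundle there is a nowhere vanishing holomorphic function $\tau_\rho$ on ${\cal U}$ such that, in the metric $|w|^2$,
$$\detp\Delta_\rho=\Area(X,|w|^2)^\nu\,\Gram(\omega)\,|\tau_\rho|^2 .$$
\end{theorem}
\begin{proof}
The distinguished parameters $x_k=\big((b_k+1)\int_{P_k}w\big)^{1/(b_k+1)}$ are holomorphic functions on tubes in ${\cal X}$ around the zeros of $w$. The frames $x_k^{\alpha_{kj}}\xi_{kj}$ therefore make $V_\rho$ a holomorphic bundle on ${\cal X}$. The dimensions of its fiberwise cohomology are constant, and the first statement follows from Grauert's theorem. Orthonormal invariant vectors give a holomorphic frame of $H^0(V_\rho)$ with Gram determinant $\Area^\nu$.

For a fixed small $\ep$, smoothing gives Hermitian metrics on $V_\rho$ and on the relative tangent bundle of ${\cal X}$. Their curvature forms on ${\cal X}$ vanish outside the tubes. Indeed, $\rho$ is constant, and there $w$ is a holomorphic frame of norm one of the relative canonical bundle. In the $k$-th tube the curvature forms are constant multiples of $\partial\bar\partial\ell_\ep(x_k)$. This form is pulled back from a disk, so its square is zero. Hence the component of degree four of ${\rm Td}\cdot{\rm ch}$ vanishes identically.

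The curvature of the Quillen metric is a constant times the fiber integral of this component \cite[Theorem 0.1]{BGS}. So $\log D_\ep(V_\rho)$ is pluriharmonic on ${\cal U}$. By Theorem \ref{comp} it differs from $\log D(V_\rho)$ by a constant. A pluriharmonic function on a ball has the form $\log|\tau_\rho|^2$.
\end{proof}

\begin{remark}\rm
If $\rho$ has finite image, Theorem \ref{main} gives a closed formula on any polyhedral surface. By Brauer's theorem $\rho=\sum n_i\,{\rm Ind}\,\chi_i$, with integers $n_i$ and characters $\chi_i$ of subgroups of the image. The Laplacian twisted by ${\rm Ind}\,\chi_i$ is unitarily equivalent to $\Delta_{\chi_i}$ on the corresponding branched covering, which is again polyhedral. Hence $\detp\Delta_\rho=\prod(\detp\Delta_{\chi_i})^{n_i}$. This is the usual Artin formalism; it is applied to permutation representations in \cite{Kal2}.
\end{remark}

\subsection{The isomonodromic tau-function}

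Let $X$ be the sphere and $\m=\prod|z-z_k|^{2b_k}|dz|^2$, with fixed $b_k$. Let $(z_1,\dots,z_M)$ vary in a small ball, and let an invertible $n\times n$ matrix $\Psi(z;z_1,\dots,z_M)$ solve the system
$$d\Psi=\Psi\sum_kA_k\,d\log(z-z_k).$$
The differential is taken in all the variables, so the matrices $A_k(z_1,\dots,z_M)$ satisfy the Schlesinger equations. The tau-function of \cite{JMU} is defined by
$$\partial_{z_k}\log\tau_{\rm JMU}=\sum_{l\ne k}\frac{\tr A_kA_l}{z_k-z_l}.$$
Palmer \cite{Pal} interpreted it as a determinant of a singular Cauchy--Riemann operator. The next theorem relates it to the spectrum of a Laplacian.

\begin{theorem}\label{iso}
Suppose that the monodromy $\rho$ of $\Psi$ is unitary, that the $A_k$ are diagonalizable with eigenvalues in $[0,1)$, and that $\sum A_k=(d+1)I$ for an integer $d\ge0$. Let $\omega$ consist of the rows of the matrices $z^{j-1}\Psi^{-1}dz$, $1\le j\le d$. Then
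$$\det\Delta_\rho=C\,\Big(\frac{\detp\Delta}{\Area}\Big)^n\,\Gram(\omega)\,|\tau_{\rm JMU}|^2\prod_kc_k^{\tr(A_k-A_k^2)},$$
where $\Delta$ is the scalar Laplacian, $c_k$ is given by (\ref{ck}), and $C$ does not depend on $z_1,\dots,z_M$.
\end{theorem}
\begin{proof}
The system is nonresonant at each $z_k$. So the columns of $\Psi$ are a frame of $V_\rho$ over ${\mathbb C}$, $V_\rho=\Oc(-d-1)^n$, and $\omega$ is a basis of $H^0(KV_\rho^*)$. In this frame the bundle and the basis are fixed, and only $\m$ and $h=\Psi^*\Psi$ vary.

Let $L$ be the line bundle of the character with weights $\alpha_k=\frac1n\tr A_k$. Put $\Phi=\Psi\prod(z-z_k)^{-\alpha_k}$ and $B_k=A_k-\alpha_kI$. The determinant of $\Phi$ is constant, and we normalize it to be $1$. The metric $h$ is the metric of $L$ times $H=\Phi^*\Phi$. Near $z_k$ write $\Phi=U_kx_k^{\theta_k}Y_k$. Here $U_k$ is constant and unitary, $\theta_k$ is constant, diagonal and traceless, and $Y_k$ is holomorphic and invertible. Smoothing gives $H_\ep=Y_k^*e^{2\theta_k\ell_\ep}Y_k$, with determinant $1$ and curvature $-2\pi N_k\mu_\ep$, where $N_k=Y_k^{-1}\theta_kY_k$.

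Let $\delta$ denote a variation of the points at fixed $z$. By (\ref{anom}),
$$\delta\log\frac{D_\ep(V_\rho)}{D_\ep(L)^n}=\sum_k\int\tr(H_\ep^{-1}\delta H_\ep\,N_k)\,d\mu_\ep
=\sum_k\Re\int\Big(2\tr(N_kY_k^{-1}\delta Y_k)+4\tr\theta_k^2\;\partial_x\ell_\ep\,\delta x_k\Big)d\mu_\ep .$$
By (\ref{ell}), $\int x\partial_x\ell_\ep\,d\mu_\ep=1/4$. Rotation invariance then shows that the $k$-th integral is the value at $z=z_k$ of
\begin{equation}\label{kth}
2\tr(N_kY_k^{-1}\delta Y_k)+\tr\theta_k^2\;\delta\log(dx_k/dz).
\end{equation}
Next,
$$Y_k^{-1}\delta Y_k=-\sum_l\frac{B_l\,\delta z_l}{z-z_l}-N_k\frac{\delta x_k}{x_k}.$$
Since $N_k(z_k)=B_k$ and $\tr N_k^2$ is constant, $\tr(N_kB_k)=\tr\theta_k^2+O((z-z_k)^2)$. Write $x_k=(z-z_k)e^{\psi}$. At $z=z_k$ we obtain
$$\tr(N_kY_k^{-1}\delta Y_k)=\sum_{l\ne k}\frac{\tr B_kB_l}{z_l-z_k}\,\delta z_l-\tr\theta_k^2\;\delta\psi,\qquad
\delta\log\frac{dx_k}{dz}=\delta\psi-\psi'\delta z_k .$$
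Also $\delta\log c_k=\Re(\delta\psi+\psi'\delta z_k)$ at this point. Summing the real parts of (\ref{kth}) gives
$$\delta\log\frac{D_\ep(V_\rho)}{D_\ep(L)^n}=\delta\log\Big(|\tau_{\rm JMU}|^2\prod_{k<l}|z_{kl}|^{-2n\alpha_k\alpha_l}\prod_kc_k^{-\tr\theta_k^2}\Big).$$
By Theorem \ref{comp} we may replace $D_\ep$ by $D$. Finally, substitute (\ref{g0}) for $D(L)$ and use $n\alpha_k(1-\alpha_k)-\tr\theta_k^2=\tr(A_k-A_k^2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABMNV} L. Alvarez-Gaum\'e, J.-B. Bost, G. Moore, P. Nelson, C. Vafa, Bosonization on higher genus Riemann surfaces, Comm. Math. Phys. 112 (1987).
\bibitem{ADGN} J. Atick, L. Dixon, P. Griffin, D. Nemeschansky, Multiloop twist field correlation functions for ${\mathbb Z}_N$ orbifolds, Nucl. Phys. B 298 (1988).
\bibitem{Bel} A. Belitsky, Spectral determinants for twist field correlators, arXiv:1706.06680.
\bibitem{BGS} J.-M. Bismut, H. Gillet, C. Soul\'e, Analytic torsion and holomorphic determinant bundles I--III, Comm. Math. Phys. 115 (1988).
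\bibitem{DVV} R. Dijkgraaf, E. Verlinde, H. Verlinde, $C=1$ conformal field theories on Riemann surfaces, Comm. Math. Phys. 115 (1988), 649--690.
\bibitem{DFMS} L. Dixon, D. Friedan, E. Martinec, S. Shenker, The conformal field theory of orbifolds, Nucl. Phys. B 282 (1987).
\bibitem{Fay} J. Fay, Kernel functions, analytic torsion, and moduli spaces, Mem. Amer. Math. Soc. 464 (1992).
\bibitem{FvP} G. Freixas i Montplet, A. von Pippich, Riemann--Roch isometries in the non-compact orbifold setting, arXiv:1604.00284.
\bibitem{Gu} B. G\"uneysu, On generalized Schr\"odinger semigroups, J. Funct. Anal. 262 (2012).
\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, Physica D 2 (1981).
\bibitem{Kal1} V. Kalvin, Polyakov--Alvarez type comparison formulas for determinants of Laplacians on Riemann surfaces with conical singularities, J. Funct. Anal. 280 (2021); arXiv:1910.00104.
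\bibitem{Kal2} V. Kalvin, Spectral determinants of flat metrics on the bielliptic genus-two locus, arXiv:2608.15752.
\bibitem{Kn} V. Knizhnik, Analytic fields on Riemann surfaces II, Comm. Math. Phys. 112 (1987), 567--590.
\bibitem{Kok} A. Kokotov, Polyhedral surfaces and determinant of Laplacian, Proc. Amer. Math. Soc. 141 (2013).
\bibitem{KKor} A. Kokotov, D. Korikov, Laplacians in spinor bundles over translation surfaces: self-adjoint extensions and regularized determinants, arXiv:2402.12529.
\bibitem{KK} A. Kokotov, D. Korotkin, Tau-functions on spaces of Abelian differentials and higher genus generalizations of Ray--Singer formula, J. Differential Geom. 82 (2009); arXiv:math/0405042.
\bibitem{KorKok} D. Korikov, A. Kokotov, Variational formulas for determinant of Laplacian on higher genus polyhedral surface, arXiv:2505.13369.
\bibitem{Kor} D. Korotkin, Bergman tau function: from Einstein equations and Dubrovin--Frobenius manifolds to geometry of moduli spaces, arXiv:1812.03514.
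\bibitem{Pal} J. Palmer, Determinants of Cauchy--Riemann operators as $\tau$-functions, Acta Appl. Math. 18 (1990).
\bibitem{RS} D. Ray, I. Singer, Analytic torsion for complex manifolds, Ann. of Math. 98 (1973).
\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992).
\bibitem{SZ} M. Spreafico, S. Zerbini, Spectral analysis and zeta determinant on the deformed spheres, Comm. Math. Phys. 273 (2007).
\bibitem{W} R. Wentworth, Gluing formulas for determinants of Dolbeault laplacians on Riemann surfaces, Comm. Anal. Geom. 20 (2012); arXiv:1008.2914.
\end{thebibliography}

\end{document}
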